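\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\ph}{ph}
\DeclareMathOperator{\ps}{ps}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}

\title[Exact moduli of internal congruences]{The exact moduli of the internal congruences for Ramanujan's theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chern, Smoot and Tang recently proved eight families of internal congruences modulo powers of $3$ and $5$ for series built from the theta functions $\varphi(-q)$ and $\psi(q)$. We determine the exact modulus of every congruence of these shapes, at every odd prime $\ell$. Two of the known families can be strengthened, and there are six further families modulo powers of $7$ and $11$. The list ends there: for $\ell\ge 13$, no such congruence holds even modulo $\ell$. To show this, we lift the overpartition function to meromorphic modular forms of weight $4$ and count their zeros and poles at supersingular points.
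\end{abstract}

\maketitle

\section{Introduction}

A family of congruences modulo the powers of a prime raises two questions: whether its exponents are best possible, and whether other primes behave in the same way. The second is usually the harder one. For the partition function, it was only in 2003 that Ahlgren and Boylan \cite{AB}, building on work of Kiming and Olsson \cite{KO}, showed Ramanujan's primes $5$, $7$ and $11$ to be the only ones.

We answer both questions for the congruences of Chern, Smoot and Tang \cite{CST}. These concern \emph{Ramanujan's theta functions}
\begin{align*}
\varphi(-q):=\sum_{k\in\Z}(-1)^kq^{k^2},\qquad\qquad \psi(q):=\sum_{k\ge 0}q^{k(k+1)/2},
\end{align*}
and the series
\begin{align*}
\Phi&=\sum_{n\ge0}\ph(n)q^n:=\frac{1}{\varphi(-q)}, & \Phi_k&=\sum_{n\ge0}\ph_k(n)q^n:=\frac{\varphi(-q^k)}{\varphi(-q)},\\
\Psi&=\sum_{n\ge0}\ps(n)q^n:=\frac{1}{\psi(q)}, & \Psi_k&=\sum_{n\ge0}\ps_k(n)q^n:=\frac{\psi(q^k)}{\psi(q)}.
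\end{align*}
Thus $\ph(n)$ counts the overpartitions of $n$, and $(-1)^n\ps(n)$ counts the partitions of $n$ with distinct odd parts. A coefficient is taken to be $0$ if its argument is not a nonnegative integer.

Let $\ell$ be an odd prime and $\alpha\ge1$. We denote by $e_\ell(\alpha)$ and $e'_\ell(\alpha)$ the largest exponents $e$ and $e'$ such that, for all $n\ge0$,
\begin{align}
\ph\big(\ell^{\alpha+2}n\big)&\equiv\ph\big(\ell^{\alpha}n\big)\pmod{\ell^{e}},\label{eq:ph}\\
\ph_{\ell^2}\big(\ell^{\alpha+1}n\big)&\equiv\ph_{\ell^2}\big(\ell^{\alpha}n\big)\pmod{\ell^{e'}}.\label{eq:phl}
\end{align}
The companions of these internal congruences for $\psi(q)$ are
\begin{align}
\ps\!\left(\frac{\ell^{\alpha+2}n+1}{8}\right)&\equiv\ps\!\left(\frac{\ell^{\alpha}n+1}{8}\right)\pmod{\ell^{e}},\label{eq:ps}\\
\ps_{\ell^2}\!\left(\ell^{\alpha+1}n-\frac{\ell^2-1}{8}\right)&\equiv\ps_{\ell^2}\!\left(\ell^{\alpha}n-\frac{\ell^2-1}{8}\right)\pmod{\ell^{e'}}.\label{eq:psl}
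\end{align}
In this notation, the eight families in \cite[Theorems~1.2--1.9]{CST} take the following form.

\begin{theorem}[Chern--Smoot--Tang]\label{th:CST}
For any $\alpha\ge1$,
\begin{align*}
e_3(\alpha)\ge\lfloor 3\alpha/2\rfloor,\qquad e'_3(\alpha)\ge2\alpha,\qquad e_5(2\alpha)\ge\alpha,\qquad e'_5(\alpha)\ge\alpha,
\end{align*}
and the corresponding congruences \eqref{eq:ps} and \eqref{eq:psl} hold with these exponents.
\end{theorem}

Our main result evaluates both exponents in all cases.

\begin{theorem}\label{th:main}
For any odd prime $\ell$ and any $\alpha\ge1$,
\begin{align*}
e_\ell(\alpha)=\begin{cases}
\lfloor 3\alpha/2\rfloor, & \ell=3,\\
\lfloor \alpha/2\rfloor, & \ell=5,\\
\lfloor \alpha/2\rfloor+1, & \ell=7,\\
\lceil \alpha/2\rceil, & \ell=11,\\
0, & \ell\ge13,
\end{cases}
\qquad\qquad
e'_\ell(\alpha)=\begin{cases}
2\alpha, & \ell=3,\ 3\nmid\alpha,\\
2\alpha+1, & \ell=3,\ 3\mid\alpha,\\
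\alpha, & \ell=5,7,\\
0, & \ell\ge11.
\end{cases}
\end{align*}
\end{theorem}

The congruence multiplicity between the two theta functions preserves the exact moduli.

\begin{theorem}\label{th:psi}
For any odd prime $\ell$ and any $\alpha\ge1$, the largest exponents for which \eqref{eq:ps} and \eqref{eq:psl} hold for all $n\ge 0$ are $e_\ell(\alpha)$ and $e'_\ell(\alpha)$, respectively.
\end{theorem}

In particular, for $\alpha\ge1$ and $n\ge0$ we have
\begin{align*}
\ph_9\big(3^{3\alpha+1}n\big)&\equiv\ph_9\big(3^{3\alpha}n\big)\pmod{3^{6\alpha+1}},\\
\ph_{49}\big(7^{\alpha+1}n\big)&\equiv\ph_{49}\big(7^{\alpha}n\big)\pmod{7^{\alpha}},\\
\ph\big(7^{2\alpha+2}n\big)&\equiv\ph\big(7^{2\alpha}n\big)\pmod{7^{\alpha+1}},\\
\ph\big(11^{2\alpha+1}n\big)&\equiv\ph\big(11^{2\alpha-1}n\big)\pmod{11^{\alpha}}.
\end{align*}
On the other hand, when $\ell\ge13$, each of \eqref{eq:ph}--\eqref{eq:psl} fails modulo $\ell$, however large $\alpha$ may be.

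Ryan, Sirolli, Villegas-Morales and Zheng \cite{RSVZ} identified $\sum_n\ph(\ell n)q^n$ modulo $\ell$ for $\ell\le19$, and observed that cusp forms enter when $\ell\ge13$. The congruences \eqref{eq:ph} modulo the first powers of $7$ and $11$ can be derived from their description. Families of a similar shape for other series with eta-quotient multipliers appear in recent work of Wang \cite{Wang}.

\subsection{Outline of the proofs}

Write $q:=e^{2\pi i\tau}$, $\vartheta:=\varphi(-q)$ and $\varpi:=q^{1/8}\psi(q)$. Let $\nu$ be the $\ell$-adic valuation, and for a power series $f$ let $\nu(f)$ be the least valuation of its coefficients. We put
\begin{align*}
U\Big(\sum_n c(n)q^n\Big):=\sum_n c(\ell n)q^n,\qquad \gamma:=\Phi_{\ell^2},\qquad U_\gamma f:=U(\gamma f).
\end{align*}
As in \cite{CST}, let $L_0:=1$, $L_{2\beta+1}:=U_\gamma L_{2\beta}$ and $L_{2\beta+2}:=UL_{2\beta+1}$. Then $L_\alpha$ is the product of $\sum_n\ph(\ell^\alpha n)q^n$ with $\vartheta(\ell\tau)$ if $\alpha$ is odd, and with $\vartheta(\tau)$ if $\alpha$ is even. Hence
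\begin{align*}
e_\ell(\alpha)&=\nu(D_\alpha), & D_\alpha&:=L_{\alpha+2}-L_\alpha,\\
e'_\ell(\alpha)&=\nu(Z_\alpha), & Z_\alpha&:=U^{\alpha-1}(L_2-L_1).
\end{align*}

For $\ell\le11$, we place these differences in a lattice which the operators contract, and follow their leading terms in a small quotient. For $\ell=3,5$ the necessary estimates are in \cite{CST}; see Section~\ref{sec:35}. For $\ell=7,11$ the curve $\mathrm{X}_0(2\ell)$ has positive genus, and in Section~\ref{sec:711} we replace the Hauptmodul by Katz expansions \cite{Katz}. Theorem~\ref{th:psi} is proved in Section~\ref{sec:AL} by the Atkin--Lehner method of Garvan, Sellers and Smoot \cite{GSS}.

Section~\ref{sec:large} treats the remaining primes. A theta-cycle argument in the tradition of \cite{KO,AB} disposes of $\Phi_{\ell^2}$. For $\Phi$, we pass to Shimura lifts at discriminants divisible by $\ell$. Their third derivatives are reductions of meromorphic forms with few poles, and \eqref{eq:ph} would force every supersingular point to be a zero or a pole. The idea of refuting a congruence by means of a form with poles at CM points, and that of counting zeros at supersingular points, occur in Rolen's work on the smallest parts function \cite{Rol1,Rol2}.

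We shall use the following standard facts on $\Gamma_0(2)$. Let
\begin{align*}
E:=2E_2(2\tau)-E_2(\tau),\qquad t:=64\frac{\Delta(2\tau)}{\Delta(\tau)},\qquad \Theta:=q\frac{d}{dq}.
\end{align*}
The ring of modular forms over $\Z_\ell$ is $\Z_\ell[E,\vartheta^8]$, and we write $M_k$ for its part of weight $k$. The cusp forms are the multiples of the weight $8$ form $\vartheta^{16}t$. The Hauptmodul $t$ has its zero at the cusp $\infty$ and its pole at the cusp $0$, and
\begin{align*}
\Theta t=tE,\qquad E^2=\vartheta^8(1+t),\qquad 64\varpi^8=\vartheta^8t,\qquad j=\frac{64(1+4t)^3}{t}.
\end{align*}
The involution $W\colon\tau\mapsto-1/(2\tau)$ sends $t$ to $1/t$, and in weight $4$ it sends $\vartheta^8$ to $64\varpi^8$.

\section{Powers of $3$ and $5$}\label{sec:35}

Let $\xi:=\Phi_3^4$ if $\ell=3$, and $\xi:=\Phi_5^2$ if $\ell=5$. It is shown in \cite[Sections~2 and~3]{CST} that $D_\alpha$ and $Z_\alpha$ lie in $\xi(1-\xi)\Z[\xi]$, and that for $i\ge1$ there are finite expansions with integer coefficients
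\begin{align*}
U\big((1-\xi)\xi^i\big)=(1-\xi)\sum_{j\ge1}T_i(j)\xi^j,\qquad
U_\gamma\big((1-\xi)\xi^i\big)=(1-\xi)\sum_{j\ge1}S_i(j)\xi^j.
\end{align*}
Since $\xi$ is not constant modulo $\ell$,
\begin{align}\label{eq:gauss}
\nu\Big((1-\xi)\sum_j c_j\xi^j\Big)=\min_j\nu(c_j).
\end{align}

\begin{proof}[Proof of Theorem~\ref{th:main} for $\ell=3$]
Let $\Lambda$ be the $\Z$-span of the functions $u_j:=3^{j-1}(1-\xi)\xi^j$ with $j\ge1$. By \cite[Section~2]{CST}, $\nu(T_i(j))\ge j-i+2$ and $\nu(S_i(j))\ge j-i+1$. Thus $\frac19U$ and $\frac13U_\gamma$ preserve $\Lambda$. The polynomials $U(\xi^i)$ and $U(\gamma\xi^i)$ for $i\le4$ are listed there, and they give, modulo $3\Lambda$,
\begin{gather*}
\tfrac19Uu_1\equiv-u_1-u_3,\qquad \tfrac19Uu_2\equiv u_2,\qquad \tfrac19Uu_3\equiv u_1,\\
\tfrac13U_\gamma u_1\equiv u_1,\qquad \tfrac13U_\gamma u_3\equiv0,\qquad \tfrac13D_1\equiv u_1,\qquad \tfrac19Z_1\equiv u_1-u_2.
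\end{gather*}
It follows that $3^{-\lfloor3\alpha/2\rfloor}D_\alpha$ is congruent to $\pm u_1$ for odd $\alpha$, and to $\pm(u_1+u_3)$ for even $\alpha$. By \eqref{eq:gauss} it has valuation $0$. Likewise,
\begin{align*}
9^{-\alpha}Z_\alpha\equiv\begin{cases}
u_1-u_2, & \alpha\equiv1\pmod3,\\
-u_1-u_2-u_3, & \alpha\equiv2\pmod3,\\
u_3-u_2, & \alpha\equiv0\pmod3.
\end{cases}
\end{align*}
The valuation is $0$ in the first two cases, and exactly $1$ in the third.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main} for $\ell=5$]
Let $D_\alpha(j)$ and $Z_\alpha(j)$ be the coefficients of $(1-\xi)\xi^j$ in $D_\alpha$ and $Z_\alpha$. The bounds in \cite[Section~3]{CST} are
\begin{align*}
\nu(T_i(j))&\ge\left\lfloor\tfrac{5j-i+3}{6}\right\rfloor, &
\nu(Z_\alpha(j))&\ge\alpha+\left\lfloor\tfrac{5j-5}{6}\right\rfloor,\\
\nu(D_{2\beta-1}(j))&\ge\beta+\left\lfloor\tfrac{5j-6}{6}\right\rfloor, &
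\nu(D_{2\beta}(j))&\ge\beta+\left\lfloor\tfrac{5j-4}{6}\right\rfloor.
\end{align*}
From the initial polynomials one computes
\begin{gather*}
T_1(1)=35,\qquad T_2(1)=-45,\qquad T_1(2)=-700,\qquad T_2(2)=2640,\\
S_1(1)=-4,\qquad D_1(1)=-14194,\qquad Z_1(2)=-13245.
\end{gather*}
Together with the bounds, these values yield
\begin{gather*}
D_{2\beta}(1)\equiv35D_{2\beta-1}(1),\qquad D_{2\beta+1}(1)\equiv-4D_{2\beta}(1)\pmod{5^{\beta+1}},\\
Z_{\alpha+1}(2)\equiv2640Z_\alpha(2)\pmod{5^{\alpha+2}}.
\end{gather*}
By induction, $\nu(D_\alpha(1))=\lfloor\alpha/2\rfloor$ and $\nu(Z_\alpha(2))=\alpha$. No other coefficient has smaller valuation, so \eqref{eq:gauss} completes the proof.
\end{proof}

\section{Atkin--Lehner involution}\label{sec:AL}

Let $\ell\ge7$ and $A:=E_{\ell-1}$. We regard $\mathrm{X}_0(2)$ as a rigid curve over $\Q_\ell$. For a point $P$, let $v(P)\in[0,1]$ be the truncated valuation of the Hasse invariant, and let $X(\varrho)$ be the locus $v\le\varrho$. We require the following facts from \cite[Chapters~2 and~3]{Katz}; see also \cite[Section~3]{Buz}.
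\begin{enumerate}
\item[(K1)] The least valuation taken by an analytic function on $X(0)$ is the valuation $\nu$ of its $q$-expansion.
\item[(K2)] If $v(P)<\ell/(\ell+1)$, then $P$ has a canonical subgroup of order $\ell$. The dual of the canonical isogeny multiplies invariant differentials by a number of valuation $v(P)$. If $v(P)<1/(\ell+1)$, the canonical quotient $P'$ has $v(P')=\ell v(P)$.
\item[(K3)] If $v(P)<\ell/(\ell+1)$, the other $\ell$ subgroups $C$ of order $\ell$ satisfy $v(P/C)=v(P)/\ell$, and $(Uf)(P)=\ell^{-1}\sum_Cf(P/C)$.
\end{enumerate}
The function $\gamma=\vartheta(\ell^2\tau)/\vartheta(\tau)$ is modular on $\Gamma_0(2\ell^2)$. By (K2), it defines an analytic function on $X(\varrho)$ for $\varrho<1/(\ell+1)$. The involution $W$ is given by a $2$-isogeny, so it preserves $X(0)$ and commutes with $U$. By (K1),
\begin{align}\label{eq:isometry}
\nu(Wf)=\nu(f).
\end{align}

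\begin{lemma}\label{le:Wgamma}
We have $W\gamma=\gamma^*$, where
\begin{align*}
\gamma^*:=\frac{\varpi(\ell^2\tau)}{\varpi(\tau)}=q^{(\ell^2-1)/8}\Psi_{\ell^2}.
\end{align*}
\end{lemma}

\begin{proof}
Since $W$ sends $\vartheta^8$ to $64\varpi^8$, we have $W\gamma=\epsilon\gamma^*$ with $\epsilon\in\Z_\ell$ and $\epsilon^8=1$. Now $\gamma\equiv\vartheta^{\ell^2-1}/A^{(\ell+1)/2}\pmod\ell$, and $W$ sends $A$ to $2^{(\ell-1)/2}A(2\tau)$. Therefore
\begin{align*}
\epsilon\equiv64^{(\ell^2-1)/8}\,2^{-(\ell^2-1)/4}=2^{(\ell^2-1)/2}\equiv1\pmod\ell,
\end{align*}
which forces $\epsilon=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:psi}]
Let $\ell\ge7$. By Lemma~\ref{le:Wgamma} and induction, $WL_\alpha$ is the product of $\sum_n\ps((\ell^\alpha n+1)/8)q^{n/8}$ with $\varpi(\ell\tau)$ if $\alpha$ is odd, and with $\varpi(\tau)$ if $\alpha$ is even. Also $WZ_\alpha=U^{\alpha+1}\gamma^*-U^\alpha\gamma^*$. The exact exponents in \eqref{eq:ps} and \eqref{eq:psl} are thus $\nu(WD_\alpha)$ and $\nu(WZ_\alpha)$, and \eqref{eq:isometry} applies.

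For $\ell=3,5$, it is shown in \cite[Section~4]{CST} that these two series arise from $D_\alpha$ and $Z_\alpha$ on replacing $\xi$ by $q\Psi_3^4$ or $q\Psi_5^2$, respectively. The relation \eqref{eq:gauss} remains true after this replacement.
\end{proof}

\section{Powers of $7$ and $11$}\label{sec:711}

We continue to assume $\ell\ge7$. The modules $V_j:=A^{-j}M_{j(\ell-1)}$ form an increasing sequence in $\Z_\ell[[q]]$. Let $V_j^0$ consist of the elements of $V_j$ which vanish at both cusps, and put
\begin{align*}
a(i,j):=\max\left\{0,\left\lceil\frac{\ell j-i}{\ell+1}-1\right\rceil\right\},\qquad
b(i,j):=\max\left\{0,\left\lceil\frac{\ell j-i}{\ell+1}-\frac32\right\rceil\right\}.
\end{align*}
An infinite sum of modules will mean the set of the corresponding $\ell$-adically convergent series.

\begin{lemma}\label{le:katz}
For any $f\in V_i$,
\begin{align*}
Uf\in V_1+\sum_{j\ge2}\ell^{a(i,j)}V_j^0,\qquad U_\gamma f\in V_1+\sum_{j\ge2}\ell^{b(i,j)}V_j^0.
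\end{align*}
If $f\in V_i^0$, we may replace $V_1$ by $V_1^0$.
\end{lemma}

\begin{proof}
Let $B_0:=M_0$, and choose a complement $B_j$ of $AM_{(j-1)(\ell-1)}$ in $M_{j(\ell-1)}$ for $j\ge1$. The elements of $V_1$ take every pair of values in $\Z_\ell^2$ at the cusps, so we may take $B_j$ cuspidal for $j\ge2$. By \cite[Section~2.6]{Katz}, a function on $X(\varrho)$ whose values have valuation at least $c$ has a unique expansion $\sum_jg_j/A^j$ with $g_j\in B_j\otimes\Q_\ell$, and $\nu(g_j)\ge c+j\varrho$. (One works on $\Gamma(4)$ and takes invariants under a $2$-group.)

Let $\varrho<\ell/(\ell+1)$ and $Q\in X(\varrho/\ell)$. Then $f(Q)$ has valuation at least $-i\varrho/\ell$. The weight $4$ form $\vartheta^8$ is a unit at points of good reduction, so (K2), applied twice, shows that $\gamma(Q)$ has valuation at least $-\frac12(1+\ell)\varrho/\ell$. By (K3), we may therefore take
\begin{align*}
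c=-1-\frac{i\varrho}{\ell}\quad\text{for }Uf,\qquad c=-1-\frac{i\varrho}{\ell}-\frac{(\ell+1)\varrho}{2\ell}\quad\text{for }U_\gamma f.
\end{align*}
Now let $\varrho$ tend to $\ell/(\ell+1)$. Finally, (K1) gives $\nu(g_j)\ge0$, and both operators preserve vanishing at the cusps.
\end{proof}

Define
\begin{align*}
\Lambda:=\sum_{j\ge1}\ell^{\lfloor j/2\rfloor}V_j^0,\qquad
\Lambda':=\sum_{j\ge2}\ell^{\lfloor j/2\rfloor}V_j^0=\Lambda\cap\ell\Z_\ell[[q]].
\end{align*}

\begin{lemma}\label{le:lattice}
The operators $U$ and $U_\gamma$ preserve $V_1+\Lambda$ and $\Lambda$, and $U\Lambda'\subset\ell\Lambda$. Moreover, $L_\alpha\in V_1+\Lambda$ and $D_\alpha,Z_\alpha\in\Lambda$ for any $\alpha\ge1$.
\end{lemma}

\begin{proof}
Since $\ell\ge7$,
\begin{align*}
\left\lfloor\frac i2\right\rfloor+\frac{\ell j-i}{\ell+1}-\left\lfloor\frac j2\right\rfloor\ge\frac{3i+3j-4}{8}.
\end{align*}
The left-hand side exceeds $\frac12$ when $i\ge1$ and $j\ge2$. It exceeds $1$ when $i,j\ge2$, the case $i=j=2$ being checked directly. The first assertions now follow from Lemma~\ref{le:katz}. For the last one, note that $L_\alpha$ takes the values $1$ and $0$ at the two cusps.
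\end{proof}

To start the inductions, we need an approximate fixed point of $U$. The Eisenstein series of weight $k$ with the values $1$ and $0$ at the cusps $\infty$ and $0$ is
\begin{align*}
G_k=1+c_k\sum_{n\ge1}\sum_{d\mid n}(-1)^{d-1}d^{k-1}q^n,
\end{align*}
where $c_6=8$, $c_{12}=-16/691$, $c_{10}=8/31$ and $c_{20}=-16/(174611\cdot1271)$. For $\ell=7,11$, put $\cG:=2G_{\ell-1}-G_{2\ell-2}$. Then
\begin{align*}
\cG\equiv1+c\sum_{n\ge1}\sum_{d\mid n,\ \ell\nmid d}\frac{(-1)^{d-1}}{d}\,q^n\pmod{\ell^2},
\end{align*}
with $c=29$ for $\ell=7$ and $c=-15$ for $\ell=11$. We also have $1/A\equiv2-A\pmod{\ell^2}$, and $AG_{\ell-1}-G_{2\ell-2}$ is $\ell$ times an integral cusp form. Hence
\begin{align}\label{eq:G}
U\cG\equiv\cG\pmod{\ell^2},\qquad \cG\in G_{\ell-1}/A+\ell V_2^0+\ell^2\Z_\ell[[q]].
\end{align}
The numerical values below come from expanding explicit series up to $q^{3\ell}$.

\subsection{Powers of $7$}

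\begin{proof}[Proof of Theorem~\ref{th:main} for $\ell=7$]
Here $V_1^0=0$, so $\Lambda=\Lambda'$. By Lemma~\ref{le:lattice}, the operators $\frac17U$ and $U_\gamma$ preserve $\frac17\Lambda$. The image of $\frac17\Lambda$ in $\F_7[[q]]$ is the reduction of $V_3^0$. It has the basis
\begin{align*}
\Delta_1:=\Delta(\tau)=q+4q^2+O(q^4),\qquad \Delta_2:=\Delta(2\tau),\qquad g:=E\vartheta^8\varpi^{24}=q^3+\cdots.
\end{align*}
Both operators act on this image. For $\frac17U$, this is because $UV_i^0\equiv0\pmod7$ for $i\le5$, by Lemma~\ref{le:katz}.

Let $\Pi$ be the plane spanned by $\Delta_1$ and $\Delta_2$, which is the reduction of $V_2^0$. For $j\ge3$ we have $a(3,j)\ge2$ and $b(2,j)\ge1$. Thus $\frac17U$ takes values in $\Pi$, and $U_\gamma$ preserves $\Pi$. Using the lifts $\Delta_1/A^2$, $\Delta_2/A^2$ and $g/A^3$, and reading off the coefficients of $q^7$ and $q^{14}$, we find that
\begin{align}\label{eq:seven}
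\tfrac17U\Delta_i=5\Delta_i,\qquad U_\gamma\Delta_i=\Delta_i\qquad(i=1,2),\qquad \tfrac17Ug=2q+O(q^2).
\end{align}

Next, $L_1=1+64q+1040q^2+9904q^3+\cdots$, and modulo $49$,
\begin{align*}
\cG\equiv1+29q+39q^2+6q^3+\cdots,\qquad U_\gamma\cG\equiv1+36q+32q^2+20q^3+\cdots.
\end{align*}
Since $L_1-G_6/A\in\Lambda$, these coefficients and \eqref{eq:G} show that $L_1\equiv\cG+7(5\Delta_1+4\Delta_2)\pmod{49}$. Hence $L_2\equiv\cG$ and $L_3\equiv U_\gamma\cG\pmod{49}$. Modulo $7$, we obtain
\begin{align*}
\tfrac17Z_1=2\Delta_1+3\Delta_2,\qquad \tfrac17D_1=3\Delta_1+5\Delta_2+2g,\qquad \tfrac1{49}D_2=5q+O(q^2).
\end{align*}
All three are nonzero, and the first and third lie in $\Pi$. By \eqref{eq:seven}, each further application of $U$ raises the valuation by exactly $1$, while $U_\gamma$ leaves it unchanged. So $\nu(Z_\alpha)=\alpha$ and $\nu(D_\alpha)=\lfloor\alpha/2\rfloor+1$.
\end{proof}

\subsection{Powers of $11$}

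The value of $e'_{11}(\alpha)$ will be found in Section~\ref{sec:large}.

\begin{proof}[Proof of Theorem~\ref{th:main} for $e_{11}$]
Now $V_1^0$ is generated by $F:=E\vartheta^8\varpi^8/A$, whose reduction has a simple zero at each cusp. Since $\gamma^*=O(q^{15})$, we have $WU_\gamma f=U(\gamma^*Wf)=O(q^2)$. Thus every $U_\gamma f$ vanishes at least twice at the cusp $0$. Consequently, an element of $\Lambda$ of the form $U_\gamma f$ lies in $\Lambda'$. Also $b(i,j)\ge1$ for $i\le3$ and $j\ge2$, so the same reasoning gives $U_\gamma V_3^0\equiv0\pmod{11}$. We conclude that
\begin{align}\label{eq:eleven}
D_1\in\Lambda',\qquad U_\gamma\Lambda\subset\Lambda',\qquad U_\gamma\Lambda'\equiv0\pmod{121}.
\end{align}
With Lemma~\ref{le:lattice}, this gives $D_{2\beta-1}\in11^{\beta-1}\Lambda'$ and $D_{2\beta}\in11^\beta\Lambda$. It also shows that $\frac1{11}UU_\gamma$ acts on $\Lambda/\Lambda'=\F_{11}F$.

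Let $\Omega$ be the space of cusp forms of weight $20$ modulo $11$ which vanish at least twice at the cusp $0$. It has the basis $\vartheta^{40}t^i$ with $i=1,2,3$. On this basis one checks that every $\sum_nw_nq^n\in\Omega$ satisfies
\begin{align}\label{eq:functional}
w_{11}=4w_1+3w_2-w_3.
\end{align}
We have $L_1=1+344q+13288q^2+246256q^3+\cdots$, and modulo $121$,
\begin{align*}
U_\gamma F\equiv22q+44q^2+O(q^4),\qquad U_\gamma\cG\equiv1+80q+11q^2+65q^3+O(q^4).
\end{align*}
Modulo $11$, the coefficients of $q$ show that $L_1\equiv\cG+7F$ and $UF\equiv7F$, so that $L_2\equiv\cG+5F$. By \eqref{eq:G} and \eqref{eq:eleven}, we have $L_3\equiv U_\gamma\cG+5U_\gamma F\pmod{121}$. Therefore
\begin{align*}
\tfrac1{11}U_\gamma F\equiv2q+4q^2+O(q^4),\qquad \tfrac1{11}D_1\equiv8q+q^2+4q^3+O(q^4)\pmod{11}.
\end{align*}
Both reductions lie in $\Omega$, because $U_\gamma F$ and $D_1$ belong to $U_\gamma V_1$ modulo $121$, and $b(1,j)\ge2$ for $j\ge3$. In both cases \eqref{eq:functional} gives $w_{11}=-2$. Hence
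\begin{align*}
11^{-\beta}D_{2\beta}\equiv(-2)^\beta F\pmod{11}.
\end{align*}
Since $D_{2\beta}=UD_{2\beta-1}$, we arrive at $\beta\le\nu(D_{2\beta-1})\le\nu(D_{2\beta})=\beta$.
\end{proof}

\section{Larger primes}\label{sec:large}

In this section $\ell\ge11$, and we work with forms on $\Gamma_0(2)$ modulo $\ell$. The forms $A=E_{\ell-1}$ and $B:=E_{\ell+1}$ have the expansions $1$ and $E_2$. The zeros of $A$ are the supersingular points; they are simple, and $B$ vanishes at none of them \cite{SD}. Thus
\begin{align*}
A=E^\epsilon\vartheta^{8d}\,\Sigma(t),\qquad d:=\left\lfloor\frac{\ell-1}{4}\right\rfloor,\qquad \epsilon\in\{0,1\},
\end{align*}
where $\Sigma$ is a squarefree polynomial of degree $d$ with $\Sigma(0)\Sigma(-1)\ne0$.

For a meromorphic form $f$ of weight $k$, we have \cite[Section~5.2]{Zag}
\begin{align*}
\Theta^rf=\sum_{i=0}^r\binom ri(k+i)_{r-i}\left(\frac{E_2}{12}\right)^{r-i}f_i.
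\end{align*}
Here $(k)_r:=k(k+1)\cdots(k+r-1)$, $f_0=f$, and $f_i$ is a form of weight $k+2i$, built from $E_4$ and the Serre derivatives of $f$. It is regular wherever $f$ is. The formula also applies to $f=\varpi^{\pm1}$ with $k=\pm\frac12$, and then $f_i/f\in M_{2i}$. It has two consequences modulo $\ell$.
\begin{enumerate}
\item[(D1)] If $r\ge1$ and $k+r\equiv1\pmod\ell$, then $\Theta^rf=f_r$ has weight $k+2r$. It is a cusp form if $f\in M_k$.
\item[(D2)] In general, $\Theta^rf$ is the expansion of a form of weight $k+r(\ell+1)$. At a supersingular point where $f$ is regular, this form equals $(k)_r(B/12)^rf$.
\end{enumerate}
If the same expansion is represented in a lower weight by a form regular at the point, then the value in (D2) is zero, since the two forms differ by a positive power of $A$.

The next lemma is a standard consequence of the theory of theta cycles. It removes the dependence on $\alpha$.

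\begin{lemma}\label{le:bijective}
For $k=\ell-1$ and $k=\ell-3$, the operator $U$ is bijective on $M_k/\ell M_k$.
\end{lemma}

\begin{proof}
The operator $U$ acts on this space as the Hecke operator $T_\ell$. Suppose that $Uf=0$, so that $\Theta^{\ell-1}f=f$. Let $r:=\ell+1-k\in\{2,4\}$. By (D1), $g:=\Theta^rf$ is a cusp form of weight $\ell+1+r$. Now $\Theta^{\ell-1-r}g=f$ and $(r+1)_{\ell-1-r}\ne0$, so $g$ vanishes at every supersingular point by (D2). Then $g/A$ is a cusp form of weight $4$ or $6$, and is zero. Hence $f=0$.
\end{proof}

\subsection{Series $\Phi_{\ell^2}$}

\begin{proof}[Proof that $e'_\ell(\alpha)=0$ for $\ell\ge11$]
Suppose that $Z_\alpha\equiv0\pmod\ell$. By Lemma~\ref{le:katz}, $L_1$ is congruent to a form of weight $\ell-1$, and hence so is $L:=WL_1=U\gamma^*$. Lemma~\ref{le:bijective} gives $UL=L$, that is,
\begin{align}\label{eq:cycle}
\Theta^{\ell-1}(\gamma^*-L)=\gamma^*-L.
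\end{align}
Put $r:=(\ell+3)/2$. By (D1), both $g:=\varpi\,\Theta^r\varpi^{-1}$ and $\Theta^2L$ are holomorphic of weight $\ell+3$. Since $\gamma^*=\varpi^{\ell^2-1}$ modulo $\ell$, we have $\Theta^r\gamma^*=\gamma^*g$. By (D2), the two terms of
\begin{align*}
\Theta^{\ell-1}(\gamma^*-L)=\Theta^{(\ell-5)/2}(\gamma^*g)-\Theta^{\ell-3}(\Theta^2L)
\end{align*}
are represented in weight $\ell^2-\ell$. The right-hand side of \eqref{eq:cycle} is represented in the lower weight $(\ell^2-1)/2$. As $(\frac52)_{(\ell-5)/2}\ne0$, there is a constant $c_1$ such that
\begin{align*}
\gamma^*g=c_1B^{(\ell-1)/2}\,\Theta^2L
\end{align*}
at every supersingular point. On the other hand, the expansion $\varpi=\sum_{k\ge0}q^{(2k+1)^2/8}$ gives
\begin{align*}
\varpi^{-1}\Theta^{(\ell-1)/2}\varpi=\left(\frac2\ell\right)(1-\gamma^*).
\end{align*}
By (D2), there is a constant $c_2\ne0$ with $\gamma^*=c_2B^{(\ell-1)/2}$ at every supersingular point. Hence $g-(c_1/c_2)\Theta^2L$ is $A$ times a holomorphic form of weight $4$.

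This form vanishes at the cusp $0$, since $\gamma^*g$ and $\Theta^2L$ are cusp forms and $\gamma^*$ is nonzero there. It is therefore a multiple of $\vartheta^8=1-16q+\cdots$. Now $L=O(q^2)$ because $(\ell^2-1)/8>\ell$, while
\begin{align*}
g=\left(-\tfrac18\right)^r\Big(1+\big(1-(-7)^r\big)q+\cdots\Big).
\end{align*}
We deduce that $17\equiv(-7)^r\equiv49\left(\frac{-7}{\ell}\right)\pmod\ell$. This requires $\left(\frac{-7}{\ell}\right)=-1$ and $\ell\mid66$. But $\left(\frac{-7}{11}\right)=1$, a contradiction.
\end{proof}

\subsection{A meromorphic lift of $\Phi$}

Let $n>1$ be squarefree, let $\chi:=\left(\frac{-4n}{\cdot}\right)$, and define
\begin{align*}
r_n(m):=(-1)^{mn}\sum_{u\mid m}\frac{\chi(u)}{u^2}\ph\!\left(\frac{nm^2}{u^2}\right),\qquad
\cM_n:=\sum_{m\ge1}m^3r_n(m)q^m\in\Z[[q]].
\end{align*}
Consider the CM points
\begin{align*}
\cZ_n:=\left\{\frac{b+i\sqrt n}{2k}\ :\ k>0\text{ odd},\ \ b^2+n\equiv0\pmod{2k}\right\}.
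\end{align*}
For $z\in\cZ_n$, the point $2z$ is a root of the form $[k,-2b,c]$ with $c=(b^2+n)/k$. We obtain in this way the primitive positive forms of discriminant $-4n$ with $c$ even. A primitive form of this discriminant is the square of a nonzero linear form modulo $2$, so the parity condition selects exactly one $\Gamma^0(2)$-orbit in each class. Hence $\cZ_n$ consists of $h=h(-4n)$ orbits under $\Gamma_0(2)$, where $h(-4n)$ is the number of classes of primitive forms. If $n\equiv1,2\pmod4$, then $c/2$ is odd, and $\cZ_n$ is also stable under $W$.

The following identity is an explicit case of the Shimura lift for weakly holomorphic forms. The series on the right is of the type studied by Bengoechea \cite{Ben}, and such lifts were used by Li and Neururer \cite{LN} to construct magnetic modular forms.

\begin{lemma}\label{le:lift}
For $\operatorname{Im}\tau>\sqrt n/2$,
\begin{align}\label{eq:lift}
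\cM_n=-\frac{1}{32\pi^2n}\sum_{z\in\cZ_n}\left(\frac1{\tau-z}-\frac1{\tau-\bar z}\right)^2.
\end{align}
\end{lemma}

\begin{proof}
For odd $k$, put
\begin{align*}
s_k(m,N):=\sum_{\substack{y\bmod k\\ 4y^2\equiv-N\ (k)}}e^{2\pi imy/k},\qquad I(x):=\cosh x-\frac{\sinh x}{x}.
\end{align*}
Zuckerman's exact formula, with its exponential sums evaluated as in \cite[Sections~3 and~6]{BCRSSV}, states that for $N\ge1$,
\begin{align}\label{eq:zuck}
\ph(N)=\frac1{4N}\sum_{k\text{ odd}}s_k(1,N)\,I\big(\pi\sqrt N/k\big).
\end{align}
We also need a version of an identity of Kohnen \cite{Koh}:
\begin{align}\label{eq:salie}
s_k(m,n)=\sum_{u\mid(m,k)}\chi(u)\,s_{k/u}(1,nm^2/u^2).
\end{align}
By the Chinese remainder theorem and the rule $s_k(wm,N)=s_k(m,w^2N)$ for units $w$, it suffices to check this for $k=p^a$, $m=p^b$ and $p^2\nmid n$. If $p\mid N$, then $s_{p^c}(1,N)$ is $1$ for $c\le1$ and $0$ for $c\ge2$. The right-hand side is therefore $\chi(p)^bs_{p^{a-b}}(1,n)$ if $b<a$, and $\chi(p)^{a-1}(1+\chi(p))$ if $b\ge a\ge1$. By Hensel's lemma, so is the left-hand side.

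For $z=x+iy$, the Lipschitz formula gives
\begin{align*}
\sum_{w\in z+\Z}\left(\frac1{\tau-w}-\frac1{\tau-\bar w}\right)^2=-8\pi^2\sum_{m\ge1}m\,e^{-2\pi imx}I(2\pi my)\,q^m.
\end{align*}
Thus the coefficient of $q^m$ on the right of \eqref{eq:lift} is
\begin{align*}
(-1)^{mn}\frac{m}{4n}\sum_{k\text{ odd}}s_k(m,n)\,I\big(\pi m\sqrt n/k\big).
\end{align*}
By \eqref{eq:salie} and \eqref{eq:zuck}, this equals $m^3r_n(m)$.
\end{proof}

The series \eqref{eq:lift} converges absolutely away from $\cZ_n$. It defines a meromorphic form of weight $4$ on $\Gamma_0(2)$ which vanishes at both cusps, and which is invariant under $W$ if $n\equiv1,2\pmod4$. Let $t_1,\dots,t_h$ be the values of $t$ on $\cZ_n$, and let $H(t):=\prod_i(t-t_i)$. The leading term of $\cM_n$ at $t_i$ is $(\Theta t)^2/(8n(t-t_i)^2)$. So there is a polynomial $N$ with
\begin{align}\label{eq:NH}
\cM_n=E^2\frac{tN(t)}{(1+t)H(t)^2},\qquad N(t_i)=\frac{t_i(1+t_i)H'(t_i)^2}{8n}.
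\end{align}
Since $\cM_n$ has rational coefficients, so do $H$ and $N$. The $t_i$ are $\ell$-adic units, because $64(1+4t_i)^3/t_i$ is an algebraic integer. As $\cM_n\in\Z[[q]]$, it follows that $H$ and $N$ lie in $\Z_\ell[t]$.

Part (i) below is a level $2$ form of the familiar fact, used by Elkies \cite{Elk}, that class polynomials are essentially squares modulo a ramified prime.

\begin{lemma}\label{le:nonzero}
Let $n=\ell$ or $n=2\ell$.
\begin{enumerate}
\item[(i)] Modulo $\ell$, the polynomial $H$ divides $(t^{\ell-1}-1)^2$ if $n=\ell$, and $(t^{\ell+1}-1)^2$ if $n=2\ell$.
\item[(ii)] If $\ell\equiv1\pmod4$ or $h\ge3$, then $\cM_n\not\equiv0\pmod\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $z\in\cZ_n$, multiplication by $\sqrt{-n}$ is an endomorphism of $\mathbb{C}/(\Z z+\Z)$. It fixes the point $\frac12$ if $n$ is odd, and kills it if $n$ is even. So, as a point of $\mathrm{X}_0(2)$, $z$ is $\ell$-isogenous to itself if $n=\ell$, and to $Wz$ if $n=2\ell$. The modular polynomial $\Xi$ relating $t(\tau)$ and $t(\ell\tau)$ therefore vanishes at $(t_i,t_i)$ or at $(t_i,1/t_i)$, respectively. Part (i) follows from Kronecker's congruence $\Xi(X,Y)\equiv(X-Y^\ell)(X^\ell-Y)\pmod\ell$.

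For (ii), we can choose a root, say $t_1$, such that $1+t_1$ is a unit. If $h\ge3$, this follows from (i). If $\ell\equiv1\pmod4$, it holds because the $t_i$ have supersingular reduction, whereas $t=-1$ gives the ordinary invariant $j=1728$.

Suppose that $N\equiv0\pmod\ell$. Then \eqref{eq:NH} gives $\nu(H'(t_1))\ge1$. By (i), exactly one other root $t_2$ has the same reduction as $t_1$, and $\nu(t_1-t_2)\ge1$. By Hensel's lemma, $\frac12(t_1+t_2)$ is unramified over $\Q_\ell$. Let $\mathfrak{o}$ be the ring of integers in a sufficiently large finite extension of $\Q_\ell$, with residue field $\F$. We have shown that the image of $t_1$ in the $\F$-algebra $\mathfrak{o}/\ell\mathfrak{o}$ lies in $\F$.

The elliptic curve
\begin{align*}
y^2=x\left(x^2+2x+\frac{1}{1+t_1}\right)
\end{align*}
has good reduction and invariant $64(1+4t_1)^3/t_1$. It thus has an endomorphism over $\mathfrak{o}$ which multiplies differentials by $\sqrt{-n}$. Over $\mathfrak{o}/\ell\mathfrak{o}$, the curve is the base change of its special fibre. An endomorphism is determined by its restriction to that fibre, so ours is a base change as well, and it multiplies differentials by an element of $\F$. This is impossible, since $\sqrt{-n}$ is a nonzero nilpotent in $\mathfrak{o}/\ell\mathfrak{o}$.
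\end{proof}

\subsection{Series $\Phi$}

From now on, we assume for contradiction that $\ell\ge13$ and $e_\ell(\alpha)\ge1$ for some $\alpha$. Let $n\in\{\ell,2\ell\}$ satisfy the hypothesis of Lemma~\ref{le:nonzero}(ii).

\begin{lemma}\label{le:R}
There is a form $R\in M_{\ell-3}/\ell M_{\ell-3}$ with $\Theta^3R=\cM_n$ and $UR=R$.
\end{lemma}

\begin{proof}
The form $\varphi(q)^{\ell-1}\mid T_\ell$ on $\Gamma_1(4)$ vanishes at the cusp $\frac12$, which is the only zero of $\varphi(q)$. Dividing it by $\varphi(q)$, we obtain a holomorphic form $\sum_mc(m)q^m$ of weight $\lambda+\frac12$ on $\Gamma_0(4)$, where
\begin{align*}
\lambda=\frac{\ell-3}{2},\qquad c(m)\equiv(-1)^m\ph(\ell m)\pmod\ell.
\end{align*}
Put $n_0:=n/\ell$. By the Shimura correspondence (\cite{Shi,Niw} for cusp forms, and \cite{JM} in general), there is a form of weight $2\lambda$ on $\Gamma_0(2)$ whose $m$-th coefficient, for $m\ge1$, is
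\begin{align*}
\sum_{u\mid m}\left(\frac{(-1)^\lambda4n_0}{u}\right)u^{\lambda-1}c\!\left(\frac{n_0m^2}{u^2}\right).
\end{align*}
By Euler's criterion and quadratic reciprocity, this is congruent to $r_n(m)$. The constant term is $\ell$-integral, since no form of weight $\ell-3$ reduces to a nonzero constant. Let $R$ be the reduction, so that $\Theta^3R=\cM_n$.

The congruence \eqref{eq:ph} persists when $\alpha$ is increased, so we may take $\alpha=2\beta+1$. Since $\chi(\ell)=0$, it gives $r_n(\ell^{\beta+1}m)\equiv r_n(\ell^\beta m)$ for all $m\ge1$. Thus $U^{\beta+1}R=U^\beta R$, and $UR=R$ by Lemma~\ref{le:bijective}.
\end{proof}

Write the weight $-2$ form $R/A$ as $\rho(t)/E$. The rational function $\rho$ is finite at $t=\infty$, and its poles are simple and lie among the roots of $\Sigma$. Let $r$ be their number. Put $\varepsilon:=1$ if $\rho(-1)\ne0$, and $\varepsilon:=0$ otherwise.

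With $\delta:=t\,d/dt$ we have $\Theta=E\delta$. The Rankin--Cohen bracket $2E\Theta^2E-3(\Theta E)^2$ is a cusp form of weight $8$, namely $\frac34\vartheta^{16}t$. Differentiating three times, we find that
\begin{align*}
\Theta^3(\rho/E)=E^2\cB\rho,\qquad
\cB\rho:=\delta^3\rho-\frac{3t}{4(1+t)^2}\,\delta\rho-\frac{3t(1-t)}{8(1+t)^3}\,\rho.
\end{align*}
By \eqref{eq:NH} and Lemma~\ref{le:nonzero}, we have in $\F_\ell(t)$
\begin{align}\label{eq:Brho}
\cB\rho=\frac{tN(t)}{(1+t)H(t)^2}\ne0.
\end{align}

\begin{lemma}\label{le:count}
Every pole of $\rho$ is a double root of $H$ modulo $\ell$, and every other root of $\Sigma$ is a zero of $\cB\rho$. Moreover,
\begin{align}\label{eq:count}
2r+\varepsilon\le h,\qquad d+1\le5r+2\varepsilon,\qquad \ell<10h.
\end{align}
If $n\equiv1,2\pmod4$, then $\rho(1/t)=-\rho(t)$ and $\varepsilon=0$.
\end{lemma}

\begin{proof}
At a pole of $\rho$, the function $\cB\rho$ has a pole of order exactly $4$. At $t=-1$, it has a pole of order $3$ if $\varepsilon=1$. If $\varepsilon=0$, the terms of order $2$ cancel, and it has at most a simple pole there. Comparison with \eqref{eq:Brho} gives the claim on double roots and the first inequality.

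Since $UR=R$, we have $\Theta^{\ell-4}\cM_n=\Theta^{\ell-1}R=R-R^\ell$. At a root of $\Sigma$ where $\rho$ is regular, $R$ and $R^\ell$ are represented by regular forms of weights $-2$ and $-2\ell$. As $(4)_{\ell-4}\ne0$, (D2) shows that $\cB\rho$ vanishes there. It also vanishes at $t=0$ and $t=\infty$. A nonzero rational function has as many zeros as poles, so
\begin{align*}
(d-r)+2\le4r+1+2\varepsilon.
\end{align*}
This is the second inequality, and then $\ell<4(d+1)\le10(2r+\varepsilon)\le10h$.

Finally, let $n\equiv1,2\pmod4$. Then $\cB\rho$ is invariant under $t\mapsto1/t$, and $\cB$ anticommutes with this substitution. So $\cB$ kills $\rho(t)+\rho(1/t)$. This function therefore has no poles, and it is zero because $\cB1\ne0$.
\end{proof}

We can now finish the proof of Theorem~\ref{th:main}.

\begin{proof}[Proof that $e_\ell(\alpha)=0$ for $\ell\ge13$]
We first take $n=\ell$. This choice is allowed: if $\ell\equiv3\pmod4$, then $h(-4\ell)$ is odd by genus theory and exceeds $1$ by Landau's theorem \cite[Theorem~2.18]{Cox}. The bounds of Ramar\'e, from \cite{Ram1} for $\ell\equiv1\pmod4$ and from \cite{Ram2} for $\ell\equiv3\pmod4$, both read
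\begin{align*}
L(1,\chi)\le\tfrac14\left(\log\ell+5-2\log\tfrac32\right)
\end{align*}
for the character $\chi=\left(\frac{-4\ell}{\cdot}\right)$ modulo $4\ell$. Since $h(-4\ell)=2\sqrt\ell\,L(1,\chi)/\pi$, we get $10h(-4\ell)<\ell$ for $\ell\ge241$. For the smaller primes, the class numbers are as follows.
\begin{center}
\begin{tabular}{r|l||r|l}
$h(-4\ell)$ & $\ell$ & $h(-4\ell)$ & $\ell$\\ \hline
2 & 13, 37 & 9 & 59, 83, 107, 139, 199, 211\\
3 & 19, 23, 31, 43, 67, 163 & 10 & 181, 197, 229\\
4 & 17, 73, 97, 193 & 11 & 167\\
5 & 47, 79, 103, 127 & 12 & 89, 233\\
6 & 29, 53, 61, 109, 157 & 13 & 191\\
7 & 71, 151, 223 & 14 & 101, 149, 173\\
8 & 41, 113, 137 & 15 & 131, 179, 227, 239
\end{tabular}
\end{center}
Only thirteen primes satisfy $\ell<10h(-4\ell)$. For each of them $n=2\ell$ is also allowed, as the next table shows.
\begin{center}
\begin{tabular}{c|ccccccccccccc}
$\ell$ & 13 & 17 & 19 & 23 & 29 & 41 & 47 & 53 & 59 & 83 & 89 & 101 & 131\\ \hline
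$h(-8\ell)$ & 6 & 4 & 6 & 4 & 2 & 4 & 8 & 6 & 6 & 10 & 8 & 6 & 6
\end{tabular}
\end{center}
With $n=2\ell$, the inequality $\ell<10h$ excludes $29$, $41$, $89$, $101$ and $131$. For $\ell=59$ and $83$, the point $t=1$ is ordinary, since it has CM by $\Z[\sqrt{-2}]$ and $\ell\equiv3\pmod8$. The poles of $\rho$ then come in pairs $t,1/t$, so $r\le2$ and $r\le4$, respectively. This contradicts $d+1\le5r$.

There remain $\ell=13,17,19,23,47,53$. For these we choose $n\equiv1,2\pmod4$, and put $x:=(1+t)^2/(4t)$. By Lemma~\ref{le:count},
\begin{align*}
\rho=\frac{1-t}{1+t}\sum_a\frac{c_ax}{x-a},
\end{align*}
where $a$ runs over the values of $x$ at the poles of $\rho$. A direct differentiation gives
\begin{align*}
32\,\cB\rho=\sum_ac_aK_a(x),\qquad K_a(x):=\frac{\kappa(a,x)}{(x-a)^4},
\end{align*}
with
\begin{align*}
\kappa(a,x)&:=32ax(a^2+4ax+x^2)-19(a^3+x^3)-173ax(a+x)\\
&\qquad+30(a^2+x^2)+132ax.
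\end{align*}
In particular, $K_1(x)=(13x+11)/(x-1)^2$. By Lemma~\ref{le:nonzero}(i), each $a$ lies in $\F_\ell$. Furthermore, if $a\ne1$, then $a(a-1)$ is a square for $n=\ell$, and a nonsquare for $n=2\ell$. Factoring $\Sigma$ leads to the following table, in which $Q(x):=x^5+4x^4+5x^3+15x^2-8x-1$.
\begin{center}
\begin{tabular}{c|c|l|l}
$\ell$ & $n$ & values of $x$ at the roots of $\Sigma$ & possible $a$\\ \hline
13 & 13 & $1,\ 9$ & $1$\\
17 & 17 & $9,\ -4$ & $9$\\
19 & 38 & $9,\ -4$ & $9$\\
23 & 46 & $1,\ 9,\ -2$ & $1$\\
47 & 94 & $1,\ 4,\ 9,\ 20,\ 24,\ -1$ & $1,\ 24$\\
53 & 106 & $1,\ -4$, the roots of $Q$ & $1,\ -4$
\end{tabular}
\end{center}
The sum $\sum_ac_aK_a$ must vanish at every value in the third column which is not in the fourth.

For $\ell=13$ and $23$, we have $K_1(9)=2$. For $\ell=17$ and $19$, we have $\kappa(9,-4)=2$ and $13$, respectively. For $\ell=47$,
\begin{align*}
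\det\begin{pmatrix}K_1(4)&K_{24}(4)\\K_1(-1)&K_{24}(-1)\end{pmatrix}
=\det\begin{pmatrix}7&16\\23&35\end{pmatrix}=18.
\end{align*}
For $\ell=53$, the polynomial $c_1(13x+11)(x+4)^4+c_{-4}\kappa(-4,x)(x-1)^2$ must be a scalar multiple of $Q$. The coefficients of $x^5$, $x^4$ and $x^0$ in the three polynomials involved give
\begin{align*}
\det\begin{pmatrix}13&7&7\\12&-10&0\\1&4&-1\end{pmatrix}=37.
\end{align*}
In every case, all the $c_a$ vanish. This contradicts \eqref{eq:Brho}.
\end{proof}

\end{document}
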